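\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\Ric}{\operatorname{Ric}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\PP{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\J{{\sf J}}
\def\Rho{{\sf P}}

\numberwithin{equation}{section}

\title[$Q$-curvature on differential forms]{The recursive structure of
$Q$-curvature on differential forms and for general asymptotically
hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Juhl's recursive formula for Branson's $Q$-curvatures to the
$Q$-curvature operators of Branson and Gover on closed forms. The formula
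holds to all orders and for every polyhomogeneous asymptotically hyperbolic
metric, with no Einstein condition and no evenness condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$. The
GJMS-operators $P_{2N}=\Delta^N+\cdots$ of \cite{GJMS} are conformally
covariant, and their constant terms
$P_{2N}(1)=(-1)^N(\frac n2-N)Q_{2N}$ give rise to Branson's $Q$-curvatures.
Juhl \cite{J1} proved that
\begin{equation}\label{juhl}
\sum_{|J|+a=N} m_{(J,a)}(-1)^aP_{2J}(Q_{2a})=c_N\,w_{2N},
\qquad c_N=2^{2N}N!\,(N-1)!,
\end{equation}
where $2N\le n$ if $n$ is even. For a composition $I=(I_1,\dots,I_l)$, that
is, a sequence of positive integers, we write $|I|=I_1+\dots+I_l$,
$P_{2I}=P_{2I_1}\cdots P_{2I_l}$ and
\[
m_I=(-1)^{l-1}|I|!\,(|I|-1)!\prod_{j=1}^l\frac1{I_j!\,(I_j-1)!}
\prod_{j=1}^{l-1}\frac1{I_j+I_{j+1}}.
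\]
The $w_{2N}$ are the Taylor coefficients of $\sqrt{v(r)}$, where
$v(r)=vol(g_r)/vol(g)$ and
\begin{equation}\label{metric}
g_+=r^{-2}(dr^2+g_r)
\end{equation}
is the Poincar\'e-Einstein metric of $g$ \cite{FG1}.

Later, Juhl \cite{J2} proved a recursive formula for $P_{2N}$ and explicit
formulas for $P_{2N}$ and $Q_{2N}$. Fefferman and Graham \cite{FG2} gave
direct proofs of all four formulas in arbitrary signature. Their argument
does not use the Einstein equation, but it does use that $g_r$ is a power
series in $r^2$. Related formulas for Ovsienko-Redou operators are proved in
\cite{CY}.

These results do not cover three natural cases. First, Branson's
$Q$-curvature is the degree zero member of a family of operators on closed
$k$-forms, $k\le\frac n2$, found by Branson and Gover \cite{BG}. Explicit
formulas of all orders for these operators are known on Einstein manifolds
\cite{GS}, \cite{FS}. Second, the extrinsic $Q$-curvatures of a hypersurface
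\cite{GW}, \cite{JO}, \cite{CMY} come from metrics \eqref{metric} with odd
powers of $r$. Third, for even $n$, the Poincar\'e-Einstein metric itself
contains logarithms from order $n$ on. We prove one formula which covers all
three cases. To our knowledge it is new in each of them.

We first fix the setting. A \emph{series} is a formal sum
$X=\sum_{j\ge0}X_jr^j$ in which the $X_j$ are polynomials in $L=\log r$ and
$X_0$ does not depend on $L$. The operator $\theta=r\partial_r$ acts on $X_j$
as $j+\partial_L$. From now on, $g$ has any signature, and $g_r$ is
\emph{any} series of symmetric $2$-tensors with constant term $g$. We fix a
degree $0\le k\le\frac n2$ and put
\[
\mu=\frac n2-k,\qquad \lambda=\mu^2-\gamma^2,
\]
where $\gamma$ is a spectral parameter. Let $\delta$ and $\delta_+$ be the
formal adjoints of $d$ for $g$ and $g_+$.

For each $f\in\Omega^k(M)$, the equation $\delta_+d\omega=\lambda\omega$ has a
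unique formal solution
\begin{equation}\label{omega}
\omega=r^{\mu-\gamma}\Big(\alpha f+\frac{dr}r\wedge\beta f\Big),
\qquad \alpha_0=1.
\end{equation}
Here $\alpha$ and $\beta$ are series of differential operators on $M$ which
depend rationally on $\gamma$ (Proposition \ref{reduction}). The form
$\omega$ is coclosed, and hence is an eigenform of the Hodge Laplacian. We
write
\[
d\omega=r^{\mu-\gamma}\Big(d\alpha f+\frac{dr}r\wedge\zeta f\Big).
\]
Let $\pp_N$ denote the polar part at $\gamma=N/2$, evaluated at $L=0$. For
$N\ge1$ we define
\begin{equation}\label{PQ}
\PP_N(\gamma)=-\pp_N\alpha_N,\qquad
\Q_N(\gamma)f=\pp_N\big(\lambda^{-1}\zeta_Nf\big)\quad\text{for closed }f.
\end{equation}
Thus $\PP_N$ is the local polar part of the scattering operator at
$\frac n2+\frac N2$ (compare \cite{GZ}). We shall see that $\PP_Nf$ is the
polar part of $(\gamma-\mu)\Q_Nf$. The definition of $\Q_N$ includes the
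critical order $N=n-2k$, and no continuation in the dimension is needed.

For a composition $I$ of length $l$ and polar parts $R_N(\gamma)$ at
$\gamma=N/2$, we set
\begin{equation}\label{bracket}
[R]_I=\Res_{z_1=I_1/2}\cdots\Res_{z_l=I_l/2}\;
r^{2(z_1+\dots+z_l)}\,
\frac{\PP_{I_1}(z_1)\cdots\PP_{I_{l-1}}(z_{l-1})\,R_{I_l}(z_l)}
{(z_1+z_2)\cdots(z_{l-1}+z_l)}.
\end{equation}
This is $r^{|I|}$ times a polynomial in $L$. Summing over all non-empty
compositions gives the generating function
\[
\G(r)=1+\sum_I[\Q]_I,
\]
which acts on closed $k$-forms.

Next, we define the series which replaces $\sqrt v$. Let $A_p$ be the series
of endomorphisms of $\Lambda^pT^*M$ given by
$\langle A_p\,\cdot,\cdot\rangle_g=v(r)\langle\cdot,\cdot\rangle_{g_r}$. The
linear equations
\begin{align}
\theta B&=-\tfrac12A_k^{-1}(\theta A_k)B, & B_0&=1,\label{B}\\
\theta\Phi&=r^2\,\Psi\,\delta A_k,\qquad
(\theta+2\mu+2)\Psi=\Phi\,dA_{k-1}^{-1}, & \Phi_0&=1\label{Phi}
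\end{align}
determine, order by order, a series $B$ of endomorphisms of $\Lambda^kT^*M$
and series of differential operators $\Phi:\Omega^k\to\Omega^k$ and
$\Psi:\Omega^{k-1}\to\Omega^k$. Geometrically, $B$ is $v^{-1/2}$ times the
parallel transport of $dr^2+g_r$ along the $r$-lines. We put
\[
W(r)=(\Phi B)^{-1}.
\]
If $k=0$, then $\Phi=1$ and $W=\sqrt v$.

\begin{thm}\label{main}
Let $g_+$ be any metric of the form \eqref{metric}, and let
$0\le k\le\frac n2$. Then, to all orders in $r$,
\begin{equation}\label{GW}
\G(r)f=W(r)f\qquad\text{for all closed $k$-forms }f.
\end{equation}
\end{thm}

The term $[\Q]_{(N)}=\Res r^{2z}\Q_N(z)$ determines all Laurent coefficients
of $\Q_N$. Hence the coefficient of $r^N$ in \eqref{GW} expresses $\Q_N$
through $W_N$ and the $\PP_j$, $\Q_j$ with $j<N$. We spell this out in two
cases.

Suppose that $g_r$ contains no logarithms. Then the poles in \eqref{PQ} are
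simple. If $p_N$ and $q_N$ denote the residues of $\PP_N$ and $\Q_N$, the
theorem states that
\begin{equation}\label{smooth}
\sum_{|I|=N}\frac{2^{l-1}\,p_{I_1}\cdots p_{I_{l-1}}\,q_{I_l}f}
{(I_1+I_2)\cdots(I_{l-1}+I_l)}=W_Nf .
\end{equation}
For a singular Yamabe metric, $k=0$ and $N\le n$, the quantities $p_N$ and
$q_N=q_N(1)$ are constant multiples of the extrinsic conformal Laplacians and
the extrinsic $Q$-curvatures \cite{JO}, \cite{CMY}. In that case $p_1$ and
$q_1$ vanish, and \eqref{smooth} begins with
\[
q_2=w_2,\quad q_3=w_3,\quad q_4=w_4-\tfrac12p_2(q_2),\quad
q_5=w_5-\tfrac25\big(p_2(q_3)+p_3(q_2)\big).
\]

Suppose, in addition, that $g_r$ is even. Then $p_N$ and $q_N$ vanish for odd
$N$. We normalize by
\[
P_{2N}=-c_N\,p_{2N},\qquad Q_{2N}=(-1)^Nc_N\,q_{2N},
\]
so that $P_{2N}f=(-1)^N(\mu-N)Q_{2N}f$ for closed $f$. Now \eqref{smooth}
becomes
\begin{equation}\label{even}
\sum_{|J|+a=N}m_{(J,a)}(-1)^aP_{2J}\,Q_{2a}f=c_N\,W_{2N}f .
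\end{equation}
The multiplicities are those of \eqref{juhl}, independently of $k$ and $n$.
For the Poincar\'e-Einstein metric of $g$ (with $2N<n$ if $n$ is even),
\[
(-1)^N(\mu+N)P_{2N}=(\mu+N)(\delta d)^N+(\mu-N)(d\delta)^N+\cdots
\]
is the Branson-Gover operator in its holographic description \cite{AG},
\cite{FS}. The critical $Q_{n-2k}$ is a constant multiple of their
$Q$-curvature operator (Remark \ref{identify}). For $k=0$, the order $2N=n$
is also allowed, since the logarithmic term of order $n$ in $g_r$ is
trace-free and does not contribute. Taking $f=1$ then gives \eqref{juhl}
\cite{GZ}.

As an illustration, we write $A_p=1+r^2a+r^4b+\cdots$ in each degree $p$. In
the Poincar\'e-Einstein case, $a=\Rho^\sharp-\frac12\J$, where $\Rho^\sharp$
is the Schouten tensor acting as a derivation and $\J$ is the trace of
$\Rho$. Equations \eqref{B} and \eqref{Phi} give
\begin{align*}
4W_2&=2a-\frac{d\delta}{\mu+1},\\
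32W_4&=16b-4a^2-\frac{4(a\,d\delta+d\delta\,a)}{\mu+1}
+\frac{4\,d\,a\,\delta}{\mu+2}+\frac{(\mu+3)(d\delta)^2}{(\mu+1)^2(\mu+2)}.
\end{align*}
On closed forms, \eqref{even} states that
\begin{align*}
Q_2&=-4W_2,\\
Q_4&=-P_2Q_2+32W_4,\\
Q_6&=-2P_2Q_4+2P_4Q_2-3P_2^2Q_2-768W_6 .
\end{align*}
Using $P_2=-\delta d+4(\mu-1)W_2$, which is a case of \eqref{explicit-p}
below, we find
\[
Q_4=\frac{(d\delta)^2+4\,d\,a\,\delta}{\mu+2}
-2(\delta d\,a+d\delta\,a+a\,d\delta)+4(\mu-2)a^2+16b .
\]

For $k\ge1$, the right-hand side of \eqref{even} is a differential operator
of order $2N$, already for flat $g$ (Section \ref{sum}). Our second result is
a recursion in which the metric enters only through operators of order at
most two. Let $\Delta_r$ be the Hodge Laplacian of $g_r$ on $k$-forms, put
$V=-B^{-1}\theta B$, and define $\K$ by
\begin{equation}\label{K}
2\theta\K=r^2B^{-1}\Delta_rB+V^2-2\mu V-\theta V,\qquad \K_0=0 .
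\end{equation}
Let $[\Q]^\sharp_I$ be obtained from $[\Q]_I$ by inserting the factor
$\mu+z_1$ under the residues in \eqref{bracket}.

\begin{thm}\label{second}
Under the assumptions of Theorem \ref{main}, for all closed $k$-forms $f$,
\[
\sum_I[\Q]_I^\sharp f=-\K(r)\,\G(r)f .
\]
\end{thm}

In the even case without logarithms, this reads
\[
\sum_{I=(J,a),\ |I|=N}(\mu+I_1)\,m_I(-1)^aP_{2J}Q_{2a}f
=-c_N\sum_{j=1}^N\K_{2j}\,\G_{2N-2j}f .
\]
The operator $Q_{2N}$ occurs only once, with coefficient $(-1)^N(\mu+N)$. The
other three formulas of Juhl extend as well (Theorem \ref{operators}).

The proofs have two ingredients. Section \ref{inv} contains an inversion
formula for Schr\"odinger equations with operator-valued potentials. Its
mechanism is that of the Marchenko equation, in the form used by Gasymov
\cite{Ga} for scalar potentials given by exponential series. It replaces the
combinatorial identities of \cite{J1} and \cite{FG2}. In Section \ref{red},
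we bring the equation $\delta_+d\omega=\lambda\omega$ into Schr\"odinger
form. For functions this is the conjugation by $\sqrt v$ from \cite{FG2}. For
forms, the normal component produces terms in $\lambda^{-1}$, and we remove
them by a substitution of Darboux type. Section \ref{rec} combines the two
ingredients, and Section \ref{sum} treats Einstein metrics.

\section{The families $Y(\gamma)$ and an inversion formula}\label{inv}

In this section, series have coefficients in a unital complex algebra $\A$.
We fix a series $U$ with $U_0=0$. Given $x\in\A$ and a series $h$ with
$h_0=0$, we consider
\begin{equation}\label{ode}
\theta(\theta-2\gamma)X=UX+h,\qquad X_0=x .
\end{equation}
In terms of coefficients, this is the recursion
\begin{equation}\label{coeff}
(j+\partial_L)(j-2\gamma+\partial_L)X_j=(UX+h)_j,\qquad j\ge1,
\end{equation}
whose right-hand side involves only $X_0,\dots,X_{j-1}$. On polynomials in
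$L$,
\[
(j-2\gamma+\partial_L)^{-1}=\sum_{i\ge0}(j-2\gamma)^{-i-1}(-\partial_L)^i .
\]
Hence \eqref{ode} has a unique solution $X(\gamma)$. For $j\ge1$, the
coefficient $X_j$ is rational in $\gamma$, vanishes at $\gamma=\infty$, and
has poles only in $\{\frac12,1,\dots,\frac j2\}$. If $U$ and $h$ contain no
logarithms, then neither does $X$, and the pole of $X_j$ at $j/2$ is at most
simple.

Let $Y(\gamma)$ be the solution for $x=1$ and $h=0$. We put
\[
\PP_N=-\pp_NY_N,\qquad R_N=-\pp_NX_N,
\]
and define $[R]_I$ by \eqref{bracket}. Lemma \ref{polar-P} will show that
this use of the symbol $\PP_N$ agrees with \eqref{PQ}.

\begin{thm}\label{inversion}
We have $\;2\theta\sum_I[R]_I=Ux+h$.
\end{thm}

The proof depends on a description of the poles of the whole series $X$. This
plays the part which the factorization identities for residue families play
in \cite{J1}. Near $\gamma=N/2$ we write $\gamma=N/2+\varepsilon$ and expand
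$r^{2\gamma}=r^Ne^{2\varepsilon L}$ in powers of $\varepsilon$.

\begin{lemm}\label{pole}
All coefficients of $\;\Xi=X(\gamma)+r^{2\gamma}Y(-\gamma)R_N(\gamma)$ are
regular at $\gamma=N/2$.
\end{lemm}

\begin{proof}
We regard the $\Xi_j$ as Laurent series in $\varepsilon$ with coefficients in
$\A[L]$. Since
$\theta(\theta-2\gamma)\circ r^{2\gamma}=r^{2\gamma}\circ\theta(\theta+2\gamma)$,
the second summand of $\Xi$ solves the homogeneous equation. Hence $\Xi$
satisfies \eqref{coeff}. For $j<N$, the coefficient $\Xi_j=X_j$ is regular.

For $j=N$, it follows from \eqref{coeff} that
$(\partial_L-2\varepsilon)\Xi_N$ is regular. If $\Xi_N$ had a pole, its most
singular Laurent coefficient would therefore be independent of $L$. But
$\Xi_N=X_N+e^{2\varepsilon L}R_N$ is regular at $L=0$ by the definition of
$R_N$. Thus $\Xi_N$ has no pole.

For $j>N$, the operator $(j+\partial_L)(j-N-2\varepsilon+\partial_L)$ has an
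inverse which is regular at $\varepsilon=0$. The assertion follows by
induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inversion}]
A rational function which vanishes at infinity is the sum of its polar parts.
By Lemma \ref{pole}, we obtain
\begin{equation}\label{pf}
X(\gamma)=x+\sum_{N\ge1}\Res_{z=N/2}\frac{X(z)}{\gamma-z}
=x-\sum_{N\ge1}\Res_{z=N/2}\frac{r^{2z}\,Y(-z)R_N(z)}{\gamma-z}.
\end{equation}
The $N$-th term is of order $r^N$, so the sum is finite in each order of $r$.
In particular, $X(\gamma)=x-\gamma^{-1}T+O(\gamma^{-2})$ for
$\gamma\to\infty$, where
\begin{equation}\label{T}
T=\sum_{N\ge1}\Res_{z=N/2}r^{2z}\,Y(-z)R_N(z).
\end{equation}
Letting $\gamma\to\infty$ in \eqref{ode} gives $2\theta T=Ux+h$.

It remains to compute $T$. We apply \eqref{pf} to $Y$ and replace $\gamma$ by
$-\gamma$:
\[
Y(-\gamma)=1+\sum_{N\ge1}\Res_{z=N/2}
\frac{r^{2z}\,Y(-z)\PP_N(z)}{z+\gamma}.
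\]
Both sides are regular for $\gamma>0$, so we may substitute this identity
into \eqref{T} repeatedly. Each substitution raises the order in $r$ of the
remainder. The result is $T=\sum_I[R]_I$.
\end{proof}

\section{Reduction of the eigenform equation}\label{red}

We first write the equation $\delta_+d\omega=\lambda\omega$ as a system on
$M$. The inner product of two $k$-forms $\varphi+\frac{dr}r\wedge\psi$ and
$\varphi'+\frac{dr}r\wedge\psi'$ with respect to $g_+$, multiplied by
$vol(g_+)$, equals
\[
r^{-2\mu}\big(\langle A_k\varphi,\varphi'\rangle_g
+r^{-2}\langle A_{k-1}\psi,\psi'\rangle_g\big)\,\frac{dr}r\,vol(g).
\]
Moreover,
$d(\varphi+\frac{dr}r\wedge\psi)=d\varphi+\frac{dr}r\wedge(\theta\varphi-d\psi)$.
Put $D=\theta-\gamma$. Integration by parts shows that \eqref{omega} solves
the equation if and only if
\begin{align}
\zeta&=(D+\mu)\alpha-d\beta,\label{s1}\\
(D-\mu)(A_k\zeta)&=r^2\delta A_{k+1}d\alpha-\lambda A_k\alpha,\label{s2}\\
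\lambda A_{k-1}\beta&=-r^2\delta A_k\zeta .\label{s3}
\end{align}
We use the abbreviations
\[
H=A_k^{-1}\theta A_k,\qquad C=r^2A_k^{-1}\delta A_{k+1}d,\qquad
C'=r^2dA_{k-1}^{-1}\delta A_k,
\]
so that $C+C'=r^2\Delta_r$. After elimination of $\beta$, the system becomes
\begin{align}
(D+\mu)\alpha&=\zeta-\lambda^{-1}C'\zeta,\label{a}\\
(D-\mu+H)\zeta&=(C-\lambda)\alpha .\label{b}
\end{align}

The term $\lambda^{-1}C'$ prevents a direct use of Section \ref{inv}. To
remove it, we solve the Riccati equation
\begin{equation}\label{e}
(\theta+2\mu+2)e+r^2e\,\delta A_kd\,e=A_{k-1}^{-1}
\end{equation}
for a series $e$ of differential operators on $(k-1)$-forms. Since
$2\mu+2>0$, there is a unique solution. We put
\[
E=r^2d\,e\,\delta A_k,\qquad S=B^{-1}\big(\tfrac12H-E\big)B .
\]
For $k=0$ we have $E=0$. The identities $d^2=0$, $\delta^2=0$ and \eqref{e}
give
\begin{equation}\label{E}
CE=EC=0,\qquad \theta E+2\mu E-EH+E^2=C' .
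\end{equation}

\begin{lemm}\label{W}
We have $\theta W=SW$. If $f$ is closed, then $BWf$ is closed.
\end{lemm}

\begin{proof}
Define $F$ by $\theta F=-EF$ and $F_0=1$. Then
\[
\theta(F^{-1})=F^{-1}E=r^2(F^{-1}de)\,\delta A_k,
\]
and \eqref{e} yields
\[
\theta(F^{-1}de)=F^{-1}d\,\big(r^2e\,\delta A_kd\,e+\theta e\big)
=F^{-1}dA_{k-1}^{-1}-(2\mu+2)F^{-1}de .
\]
So the pair $(F^{-1},F^{-1}de)$ solves \eqref{Phi}. By uniqueness,
$\Phi=F^{-1}$ and $W=B^{-1}F$. Together with \eqref{B}, this gives
$\theta W=SW$. Finally, $\theta(dF)=-dEF=0$ implies $dBW=dF=d$.
\end{proof}

We now let $\A$ be the algebra of differential operators on $k$-forms, and
choose the potential
\begin{equation}\label{U}
U=B^{-1}CB+\theta S+S^2-2\mu S
=B^{-1}CB+\big(\theta(\theta-2\mu)W\big)W^{-1}.
\end{equation}
The two expressions agree by Lemma \ref{W}, and $U_0=0$. Let $Y$ be the
corresponding family from Section \ref{inv}.

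\begin{prop}\label{reduction}
The system \eqref{s1}--\eqref{s3} has a unique solution with $\alpha_0=1$. It
is given by \eqref{s3} and
\begin{equation}\label{solution}
\zeta=B(D+\mu-S)Y,\qquad \alpha=BY-\lambda^{-1}E\zeta .
\end{equation}
\end{prop}

\begin{proof}
We replace the unknowns $(\alpha,\zeta)$ by $(y,\zeta)$, where
$y=\alpha+\lambda^{-1}E\zeta$. Note that $y_0=\alpha_0$. Since $CE=0$,
equation \eqref{b} is equivalent to
\begin{equation}\label{b2}
(D-\mu+H-E)\zeta=(C-\lambda)y .
\end{equation}
If \eqref{b} holds, then \eqref{E} gives
\begin{align*}
(D+\mu)(E\zeta)&=(\theta E+2\mu E-EH)\zeta+E(C-\lambda)\alpha\\
&=(C'-E^2)\zeta-\lambda E\alpha=C'\zeta-\lambda Ey .
\end{align*}
Thus $(D+\mu+E)y=(D+\mu)\alpha+\lambda^{-1}C'\zeta$. So, in the presence of
\eqref{b}, equation \eqref{a} is equivalent to
\begin{equation}\label{a2}
(D+\mu+E)y=\zeta .
\end{equation}
By \eqref{B}, we have the identities of operators
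\[
B^{-1}(D+\mu+E)B=D+\mu-S,\qquad B^{-1}(D-\mu+H-E)B=D-\mu+S .
\]
Writing $y=BX$, we see that \eqref{a2} and \eqref{b2} are equivalent to
$\zeta=B(D+\mu-S)X$ and
\[
(D-\mu+S)(D+\mu-S)X=(B^{-1}CB-\lambda)X .
\]
The operator on the left equals
$\theta(\theta-2\gamma)-\lambda-(\theta S)-S^2+2\mu S$. Hence the last
equation is $\theta(\theta-2\gamma)X=UX$, and $X_0=1$ forces $X=Y$.
\end{proof}

\section{The recursive structure of the $Q$-curvature operators}\label{rec}

We have to compare the polar parts \eqref{PQ} with those of Section
\ref{inv}. The factor $\lambda^{-1}$ in \eqref{solution} requires attention
at the critical order $N=2\mu$.

\begin{lemm}\label{polar-P}
For every $N\ge1$, we have $\pp_N\alpha_N=\pp_NY_N$.
\end{lemm}

\begin{proof}
Put $\chi=-\lambda^{-1}\delta A_k\zeta$, so that $\alpha=BY+r^2de\chi$. The
$Y_j$ with $j<N$ are regular at $\gamma=N/2$. It therefore suffices to show
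that the $\chi_j$ with $j<N$ are regular there.

If $N\ne2\mu$, then $\lambda$ does not vanish at $N/2$, and the claim follows
from the formula for $\zeta$ in \eqref{solution}. Let $N=2\mu$. Applying
$\delta$ to \eqref{s2} gives
\[
(\theta-\mu-\gamma)\chi=\delta A_k\alpha=\delta A_k(BY+r^2de\chi).
\]
For $j<N$, the operator $j+\partial_L-\mu-\gamma$ is invertible at
$\gamma=\mu$. The claim follows by induction on $j$.
\end{proof}

Now let $Z(\gamma)$ be the solution of \eqref{ode} with $x=0$ and
$h=2\theta W$, and let $R_N=-\pp_NZ_N$.

\begin{lemm}\label{polar-Q}
Let $f$ be closed. Then $\Q_Nf=R_Nf$, and $\PP_Nf$ is the polar part of
$(\gamma-\mu)\Q_Nf$ at $\gamma=N/2$.
\end{lemm}

\begin{proof}
By Lemma \ref{W}, we have $CBWf=0$. So \eqref{U} gives
$\theta(\theta-2\mu)Wf=UWf$, that is,
\[
\big(\theta(\theta-2\gamma)-U\big)Wf=-2(\gamma-\mu)\,\theta Wf .
\]
Hence $Wf+(\gamma-\mu)Zf$ solves the homogeneous equation and has constant
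term $f$. By the uniqueness in \eqref{coeff},
\begin{equation}\label{YZ}
Yf=Wf+(\gamma-\mu)Zf .
\end{equation}
This shows that $\PP_Nf$ is the polar part of $(\gamma-\mu)R_Nf$.

Next, $(D+\mu-S)W=(\mu-\gamma)W$ by Lemma \ref{W}. Inserting \eqref{YZ} into
\eqref{solution}, we find
\begin{equation}\label{zeta}
\lambda^{-1}\zeta f=\frac1{\mu+\gamma}\,B\big(W-(D+\mu-S)Z\big)f .
\end{equation}
We calculate modulo terms which are regular at $\gamma=N/2$. Note that
$\mu+\gamma$ does not vanish there. The $Z_j$ with $j<N$ are regular, and
$Z_N\equiv-e^{2\varepsilon L}R_N$ by Lemma \ref{pole}. Since
$N+2\varepsilon=2\gamma$, we obtain
\[
\lambda^{-1}\zeta_Nf\equiv
\frac{N+\partial_L-\gamma+\mu}{\mu+\gamma}\,e^{2\varepsilon L}R_Nf
=e^{2\varepsilon L}R_Nf .
\]
Setting $L=0$ gives $\Q_Nf=R_Nf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{inversion}, applied to $Z$, gives
$2\theta\sum_I[R]_I=2\theta W$. Since $\theta$ is injective on series without
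constant term, it follows that
\[
1+\sum_I[R]_I=W .
\]
We apply this identity to a closed form $f$. By Lemmas \ref{polar-P} and
\ref{polar-Q}, the left-hand side becomes $\G(r)f$.
\end{proof}

The same arguments extend the formulas of \cite{J2} and \cite{FG2}. We put
$\M=\sum_I[\PP]_I$. In the even case without logarithms,
$\M_{2N}=-c_N^{-1}\sum_{|I|=N}m_IP_{2I}$.

\begin{thm}\label{operators}
On all $k$-forms,
\begin{equation}\label{M}
2\theta\M=U\qquad\text{and}\qquad \M=\K+(\theta W)W^{-1}.
\end{equation}
If $g_r$ contains no logarithms and $s_j=I_{j+1}+\dots+I_l$, then
\begin{align}
p_N&=\frac1{2N}\sum_{|I|=N}
\frac{U_{I_1}\cdots U_{I_l}}{\prod_{j=1}^{l-1}s_j(s_j-N)},\label{explicit-p}\\
q_Nf&=\frac1N\sum_{|I|=N}
\frac{I_l\,U_{I_1}\cdots U_{I_{l-1}}W_{I_l}f}{\prod_{j=1}^{l-1}s_j(s_j-N)}
\qquad\text{for closed }f.\label{explicit-q}
\end{align}
\end{thm}

\begin{proof}
The first identity in \eqref{M} is Theorem \ref{inversion} for $X=Y$. For the
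second, put $\tilde E=B^{-1}EB$. Then $V=\frac12B^{-1}HB$ and
$S=V-\tilde E$. Conjugating the Riccati equation in \eqref{E} by $B$ gives
\[
\theta\tilde E+\tilde E^2-V\tilde E-\tilde EV+2\mu\tilde E=B^{-1}C'B .
\]
Equivalently, $S^2-2\mu S=V^2-2\mu V+B^{-1}C'B+\theta S-\theta V$. By
\eqref{U} and \eqref{K}, this means that $U=2\theta(\K+S)$. Thus $\M=\K+S$,
and $S=(\theta W)W^{-1}$ by Lemma \ref{W}.

In the absence of logarithms, \eqref{coeff} shows that
$X_j=(UX+h)_j/(j(j-N))$ at $\gamma=N/2$ for $0<j<N$. It also shows that the
residue of $-X_N$ at this point is $(UX+h)_N/(2N)$. Iterating these relations
for $X=Y$ and $X=Z$ gives \eqref{explicit-p} and \eqref{explicit-q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Applying $\theta$ to $[\Q]_If$ inserts under the residues the factor
\[
2(z_1+\dots+z_l)=(\mu+z_1)+\sum_{j=1}^{l-1}(z_j+z_{j+1})+(z_l-\mu).
\]
The first summand gives $[\Q]^\sharp_If$. The summand $z_j+z_{j+1}$ cancels
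one factor of the denominator and gives
$[\PP]_{(I_1,\dots,I_j)}[\Q]_{(I_{j+1},\dots,I_l)}f$. The last summand gives
$[\PP]_If$, by Lemma \ref{polar-Q}. Summation over $I$ yields
\[
\theta\G f=\sum_I[\Q]_I^\sharp f+\M\,\G f .
\]
On the other hand, Theorem \ref{main} and \eqref{M} show that
$\theta\G f=(\M-\K)\,\G f$. The theorem follows by comparing the two
identities.
\end{proof}

\begin{rem}\label{identify}
Let $f$ be closed and $\mu>0$. Then $\lambda^{-1}d\omega$ is a closed
eigenform of degree $k+1$ with leading term
$(\mu+\gamma)^{-1}r^{\mu-\gamma}\frac{dr}r\wedge f$. Its normal component is
given by \eqref{zeta}, and its tangential component by
$\lambda^{-1}d\alpha f=-(\mu+\gamma)^{-1}dBZf$. Hence its terms of order less
than $2\mu$ are regular at $\gamma=\mu$. So, up to a constant factor,
$q_{2\mu}f$ is the first obstruction in the normal component to extending
$\frac{dr}r\wedge f$ to a closed harmonic form without logarithms. For
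Poincar\'e-Einstein metrics, Aubry and Guillarmou \cite[Theorem 1.2]{AG}
identify the corresponding logarithmic coefficient with the $Q$-curvature
operator of \cite{BG}.
\end{rem}

\begin{rem}
The restriction $k\le\frac n2$ is the one under which the $Q$-curvature
operators are defined in \cite{BG}. The Hodge star operator transfers our
formulas to coclosed forms of degree at least $\frac n2$. We used the
restriction only to invert $\theta+2\mu+2$ and to have $\mu+N/2\ne0$. For
closed forms of degree $k>\frac n2$, the proofs therefore remain valid in
orders less than $2k-n$. They remain valid in all orders if $n$ is odd and
$g_r$ contains only even powers of $r$. In the other cases, the normalization
of $P_{2N}$ and the series $W$ are singular at order $2k-n$, and we make no
claim from that order on.
\end{rem}

\section{A summation formula on Einstein manifolds}\label{sum}

If $\Ric(g)=4c(n-1)g$, then $g_r=(1-cr^2)^2g$ defines a Poincar\'e-Einstein
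metric \cite{FG1}. The round unit sphere corresponds to $c=\frac14$. In this
case the generating function of the sums \eqref{even} has a closed form. We
write $(x)_j=x(x+1)\cdots(x+j-1)$.

\begin{thm}\label{einstein}
For $g_r=(1-cr^2)^2g$ and closed $k$-forms $f$, we have
$\G(r)f=(1-cr^2)^\mu\,\Phi^{-1}f$, where
\[
\Phi=\sum_{j\ge0}\frac1{j!\,(\mu+1)_j}\Big(\frac{r^2}{4(1-cr^2)}\Big)^j\,
\prod_{i=0}^{j-1}\big(d\delta-4c\,i(i+2\mu+1)\big).
\]
\end{thm}

\begin{proof}
Put $\rho=1-cr^2$ and $s=r^2/(4\rho)$. Then $A_k=\rho^{2\mu}$,
$A_{k-1}=\rho^{2\mu+2}$ and $B=\rho^{-\mu}$. Moreover,
$\theta=2s\rho^{-1}\partial_s$ and $\rho^{-1}=1+4cs$. The first equation in
\eqref{Phi} gives $\Psi\delta=\frac12\rho^{-2\mu-2}\partial_s\Phi$. The
second, composed with $\delta$ on the right, then becomes
\[
s(1+4cs)\,\partial_s^2\Phi+(\mu+1)(1+8cs)\,\partial_s\Phi=\Phi\,d\delta .
\]
So the coefficients of $\Phi=\sum_j\phi_js^j$ satisfy
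\[
(j+1)(j+\mu+1)\,\phi_{j+1}=\phi_j\big(d\delta-4c\,j(j+2\mu+1)\big).
\]
This determines $\Phi$, and Theorem \ref{main} gives the assertion.
\end{proof}

\begin{rem}
Let $g$ be flat and $k\ge1$. Then $B=1$, and the product formula for the
Bessel function $J_\mu$, with positive zeros $t_1,t_2,\dots$, gives
\[
W=\prod_{i\ge1}\big(1+r^2t_i^{-2}\,d\delta\big)^{-1}.
\]
Hence $W_{2N}$ is a non-zero multiple of $(d\delta)^N$. By \eqref{M}, the
same holds for $\sum_{|I|=N}m_IP_{2I}$ if $N\ge2$. For $k=0$, the left-hand
side of \eqref{even} has order zero and $\sum_{|I|=N}m_IP_{2I}$ has order at
most two \cite{J1}, \cite{J2}. Neither statement survives in positive degree.
In particular, $W$ cannot be replaced in Theorem \ref{main} by a series of
operators of bounded order.
\end{rem}

\end{document}
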